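\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{\overline N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{A Sharp Remainder in the Higher-Order Clique Density Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Liu and Zhang, and independently Ma, Wang and Zhu, determined the least $K_r$-density of a graphon with given $K_s$-density. We strengthen their inequality by a sharp remainder term on its whole positive range. If the $K_r$-density exceeds the minimum by at most $\delta$, then the graphon is within $L^1$-distance $O(\delta^{1/3})$ of a join of independent sets of the extremal size with one block of triangle density $O(\delta)$. The implied constants depend only on $s$ and $r$. At each fixed density the distance is $O(\delta^{1/2})$. Both exponents are optimal.

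We deduce that, at every non-critical density in this range, the optimal stability modulus equals the triangle removal function up to a constant factor. The results are new already for edges and triangles.
\end{abstract}

\section{Introduction}

A graph that is too dense to avoid $K_r$ contains many copies of it, and the clique density problem asks how many. Lov\'asz and Simonovits~\cite{LS} conjectured that, at a given edge density, the minimum is attained asymptotically by complete multipartite graphs whose parts are equal apart from one smaller part. This was proved by Razborov~\cite{Raz} for triangles, by Nikiforov~\cite{Nik} for $K_4$, and by Reiher~\cite{Rei} in general. Li, Liu and Zhang~\cite{LLZ} and Ma, Wang and Zhu~\cite{MWZ} showed that the same graphs are optimal when the density of any smaller clique is prescribed. Since then, Blekherman and Raymond~\cite{BR} have allowed the edge density as a second constraint. Hou, Hu and Wang~\cite{HHW} have found the exact minimum at given order and size, for $r=3$ and for all large orders when $r\ge4$.

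We determine how much these density inequalities improve when a graph does not have the extremal shape. The near extremisers were described by Pikhurko and Razborov~\cite{PR} for triangles, by Kim, Liu, Pikhurko and Sharifzadeh~\cite{KLPS} for larger cliques, and in~\cite{LLZ,MWZ} under a clique constraint. These descriptions rest on compactness and give no rate. Sharp rates are known for Tur\'an's theorem~\cite{Fur} and for various unconstrained problems that admit symmetrisation~\cite{LPSS}. We know of none for the clique density theorem between consecutive Tur\'an densities.

We use graphons on a standard atomless probability space $(\Omega,\mu)$; see~\cite{Lov}. Put
\[
 g_j(W):=\frac1{j!}\int_{\Omega^j}\prod_{p<q}W(x_p,x_q)\,d\mu^j .
\]
For an integer $k\ge1$ and reals $0\le b\le a$ with $ka+b=1$, the complete multipartite graphon with $k$ parts of measure $a$ and one of measure $b$ has $K_j$-density
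\[
 P_j(k,a,b):=\binom kj a^j+\binom k{j-1}a^{j-1}b .
\]
Define $F_j$ on $[0,\frac12]$ by $F_j(P_2(k,a,b))=P_j(k,a,b)$ and $F_j(\frac12)=\frac1{j!}$. For $2\le s<r$, let $y_{s,r}:=\binom{r-1}{s}(r-1)^{-s}$. Set $\Phi_{s,r}:=0$ on $[0,y_{s,r}]$, and $\Phi_{s,r}:=F_r\circ F_s^{-1}$ on the \emph{positive range} $(y_{s,r},\frac1{s!}]$. We use the following two theorems in graphon form.

\begin{theorem}[\cite{Raz,Nik,Rei} for $s=2$; \cite{LLZ,MWZ} for $s\ge3$]\label{thm:known}
For $2\le s<r$, every graphon $W$ satisfies $g_r(W)\ge\Phi_{s,r}(g_s(W))$.
\end{theorem}

\begin{theorem}[Blekherman--Raymond~\cite{BR}]\label{thm:BR}
Let $3\le s<r$ and $g_s(W)>0$. There are $\theta\in(0,1]$ and $x\in(0,\frac12]$ such that $g_2(W)=\theta^2x$, $g_s(W)=\theta^sF_s(x)$ and $g_r(W)\ge\theta^rF_r(x)$.
\end{theorem}

The extremal graphons are far from unique, because two of the parts may be replaced by any triangle-free graphon with the same measure and edge mass. The remainder must therefore leave one block free.

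\begin{definition}[Templates]
A \emph{template} for $(k,a,b)$ is a graphon $U$ with a partition $\Omega=A_1\cup\dots\cup A_{k-1}\cup X$ such that $\mu(A_i)=a$, $U=0$ on each $A_i\times A_i$, and $U=1$ between distinct parts. Put $\tau(U):=g_3(U\mathbf 1_{X\times X})$. The template is \emph{extremal} if $\tau(U)=0$ and $g_2(U\mathbf 1_{X\times X})=ab$. In that case $g_j(U)=P_j(k,a,b)$ for all $j$.
\end{definition}

Every $y\in(y_{s,r},\frac1{s!})$ equals $P_s(k,a,b)$ for a unique triple with $k\ge r-1$ and $0<b\le a$. We call $k,a,b$ and
\[
 \gamma:=1-b/a
\]
the \emph{parameters} of $y$. The value $y$ is \emph{critical} if $\gamma=0$, and then we read $1/\gamma$ as $\infty$. Our main result is the following.

\begin{theorem}\label{thm:main}
For $2\le s<r$ there are $c,C>0$, depending only on $s$ and $r$, with the following property. Let $W$ be a graphon with $y_{s,r}<g_s(W)<\frac1{s!}$, and let $k,a,b,\gamma$ be the parameters of $g_s(W)$. Then
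\begin{equation}\label{eq:remainder}
 g_r(W)\ge\Phi_{s,r}(g_s(W))+c\inf_U\Bigl(\gamma\|W-U\|_1^2+\|W-U\|_1^3+\tau(U)\Bigr),
\end{equation}
where $U$ ranges over the templates for $(k,a,b)$. More precisely, if $0<\delta\le1$ and $g_r(W)\le\Phi_{s,r}(g_s(W))+\delta$, then some such template satisfies
\begin{equation}\label{eq:precise}
 \|W-U\|_1\le C\Bigl(\sqrt\delta+\min\bigl\{\sqrt{\delta/\gamma},\ \gamma k^{-3/2}\bigr\}\Bigr)
 \qquad\text{and}\qquad \tau(U)\le C\delta .
\end{equation}
\end{theorem}

The constants do not depend on the number of parts. The distance is $O(\sqrt\delta)$ at each fixed density and $O(\delta^{1/3})$ uniformly. Neither exponent can be improved, and neither can the factor $\gamma$ in~\eqref{eq:remainder}. For the uniform exponent, fix $\phi$ and let $\gamma_0\to0$ in the next statement.

\begin{proposition}\label{prop:sharp}
Fix $2\le s<r$ and $k\ge r-1$. There are $c,C>0$ such that, for all $0<\gamma_0<1$ and $0<\phi\le c$, some graphon $W$ has the following properties. The parameters of $g_s(W)$ are $k,a,b,\gamma$ with $\gamma_0/2\le\gamma\le\gamma_0$, we have $g_r(W)\le\Phi_{s,r}(g_s(W))+C\gamma^3\phi^2$, and $\|W-U\|_1\ge c\gamma\phi$ for every template $U$ for $(k,a,b)$.
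\end{proposition}

We next consider the distance to the extremal graphons themselves. Let $\cR$ be the set of all extremal templates with $k\ge r-1$, and let $\dist$ denote $L^1$-distance, which dominates cut distance. The \emph{triangle removal function} is
\[
 \rem(\delta):=\sup_{g_3(Z)\le\delta}\ \inf_{g_3(Z')=0}\|Z-Z'\|_1 ,
\]
where $Z$ and $Z'$ are graphons. Ruzsa and Szemer\'edi~\cite{RS} showed that $\rem(\delta)\to0$ as $\delta\to0$ and, using Behrend's construction~\cite{Beh}, that $\rem(\delta)\ge\exp(-O(\sqrt{\log(1/\delta)}))$.

\begin{theorem}[Optimal stability]\label{thm:stability}
Let $2\le s<r$, and let $y\in(y_{s,r},\frac1{s!})$ have parameters $k,a,b,\gamma$. For $0<\delta\le1$ put
\[
 \pi_y(\delta):=\sup\{\dist(W,\cR):g_s(W)=y,\ g_r(W)\le\Phi_{s,r}(y)+\delta\}.
\]
Then $\pi_y(\delta)\le C\min\{\rem(\delta)/\gamma,\sqrt{\rem(\delta)}\}$, where $C$ depends only on $s$ and $r$. If $y$ is critical, then $\pi_y(\delta)\le C\sqrt\delta$. If $y$ is not critical, then $\pi_y(\delta)=\Theta(\rem(\delta))$ as $\delta\to0$, with constants depending on $s,r,y$.
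\end{theorem}

Thus the distance to $\cR$ admits no polynomial bound at a non-critical density, and Theorem~\ref{thm:main} shows that triangle removal inside one block is the only obstruction. We do not claim that the dependence on $\gamma$ in Theorem~\ref{thm:stability} is optimal. We also do not treat the range $y<y_{s,r}$, where stability is a form of the removal lemma for $K_r$.

\medskip
\noindent\textbf{Proof sketch.}
Theorems~\ref{thm:known} and~\ref{thm:BR} reduce the problem to edges and triangles with only a constant loss. When $\delta$ is large compared with $(a\gamma)^3$, Goodman's identity suffices. Otherwise the main task is to locate the block $X$. We use Zykov's symmetrisation~\cite{Zyk}, but the neighbourhood to be copied is chosen by minimising over all vertex sets. Either this exhibits the block, or it splits off a nearly independent set whose wrong pairs are paid for by a decrease in the deficit. These payments add up along the iteration, which keeps the constants independent of $k$. A second-order expansion around the resulting partition then controls the part sizes and the triangles in $X$.

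The use of first variations and neighbourhoods goes back to Razborov~\cite{Raz}. The functional $\cE$ below, an inequality of the type in Lemma~\ref{lem:base}, and the removal of the non-neighbourhood of a well-chosen vertex all appear in~\cite[Section~3]{HHW}.

\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:critical} deals with densities close to a critical value. Section~\ref{sec:properties} contains the variational estimates, and Section~\ref{sec:block} finds the block. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Proposition~\ref{prop:sharp} and Theorem~\ref{thm:stability} are proved in Section~\ref{sec:stability}.

\section{Critical values}\label{sec:critical}

We rescale the measure so that the large parts have measure one. A \emph{weighted graph} $V$ is obtained from a finite graph by replacing each vertex with an independent set of positive measure, called a \emph{step}. Sets are measurable subsets of $V$ and are identified with the weighted graphs they induce. We ignore null sets. All functions that we minimise depend continuously on the amounts a set takes from the steps, so their minima are attained. Until the proof of Theorem~\ref{thm:main}, all implied constants are absolute.

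Write $|A|$, $e(A)$ and $t(A)$ for the measure of the vertices, edges and triangles in $A$, normalised like $g_1,g_2,g_3$. Integrals over the edge set $E(A)$ are normalised in the same way. Let $m(A)$ be the measure of the non-adjacent pairs between $A$ and $V\setminus A$, and put
\[
 \omega(A):=m(A)+e(A).
\]
Let $N(v)$ be the neighbourhood of $v$, and put $\Nb(v):=V\setminus N(v)$ and $f(v):=|\Nb(v)|$. For a set $B$, put $B_v:=B\cap N(v)$, $d_B(v):=|B_v|$ and $d_B(u,v):=|B_u\cap B_v|$.

With $n=|V|$, define
\[
 p_1:=n,\qquad p_2:=n^2-2e(V),\qquad p_3:=n^3-3ne(V)+3t(V).
\]
These quantities are additive under joins. For a complete multipartite graph they are the power sums of the part sizes. Let $P$ be the measure of the triples spanning exactly one edge. Double counting, as in Goodman~\cite{Goo}, gives
\[
 p_2=\int f,\qquad p_3=\int f^2+P,\qquad \int e(\Nb(v))\,dv=P,\qquad \int m(\Nb(v))\,dv=2P .
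\]
In particular
\[
 \cE:=p_3-2p_2+p_1=\int(f-1)^2+P\ge0 .
\]

\begin{lemma}\label{lem:partition}
Every weighted graph has a partition $A_1\cup\dots\cup A_q\cup J$ with $\frac12\le|A_i|\le2$ and
\[
 \sum_i\bigl(\omega(A_i)+(|A_i|-1)^2\bigr)+\int_J(1+f)=O(\cE).
\]
\end{lemma}

\begin{proof}
Call $v$ \emph{good} if $(f(v)-1)^2+\omega(\Nb(v))\le10^{-4}$. The other vertices form a set $J_0$ of measure $O(\cE)$. Since $f\le2+(f-1)^2$, also $\int_{J_0}f=O(\cE)$. For good $u,v$,
\[
 |\Nb(u)\cap\Nb(v)|\cdot|\Nb(u)\setminus\Nb(v)|\le e(\Nb(u))+m(\Nb(v))\le2\cdot10^{-4}.
\]
Hence either $|\Nb(u)\cap\Nb(v)|\le0.02$ or $|\Nb(u)\triangle\Nb(v)|\le0.06$. This dichotomy makes the second alternative an equivalence relation on the good vertices. Let $A_1,A_2,\dots$ be its classes.

An edge inside a class extends to a one-edge triple by a set of vertices of measure at least $0.9$. So does a non-adjacent pair from two different classes. Therefore $\sum_i\omega(A_i)=O(P+\int_{J_0}f)=O(\cE)$. For $v\in A_i$ we have
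\[
 \min\{(|A_i|-1)^2,1\}\le2(f(v)-1)^2+2|\Nb(v)\triangle A_i| .
\]
Integrating gives $\sum_i|A_i|\min\{(|A_i|-1)^2,1\}=O(\cE)$. Let $J$ be the union of $J_0$ and the classes whose measure lies outside $[\frac12,2]$.
\end{proof}

\begin{proposition}\label{prop:critical}
Let $|V|=k+\beta$ with $k\ge1$ and $0\le\beta\le1$. Some complete multipartite graph $U$ on $V$, with $k$ parts of measure $1$ and one of measure $\beta$, satisfies $\|V-U\|_1=O(\cE+\sqrt{k\cE})$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:partition} and put $\xi_i=|A_i|-1$. Since $q\le2(k+1)$, we have $\sum|\xi_i|=O(\sqrt{k\cE})$. For $i\le\min\{q,k+1\}$, put as much of $A_i$ as fits into the $i$th part of $U$, the part of measure $\beta$ being last. Use the set $S$ of remaining vertices to fill the parts.

If $q\le k$, then $|S|\le|J|+\sum|\xi_i|$. If $q>k$, then $|S|$ equals the unfilled capacity, which is at most $\sum|\xi_i|$. Pairs avoiding $S$ contribute $O(\sum\omega(A_i))$ to the distance. Pairs meeting $S$ contribute $O(\int_S(1+f))=O(|S|+\cE)$.
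\end{proof}

\section{Properties of the linearised profile}\label{sec:properties}

Fix $0\le\gamma\le1$, and put $\beta:=1-\gamma$ and $\nu:=2-\gamma$. For an integer $j\ge0$, define
\[
 H_j:=p_2-2p_1+j,\qquad T_j:=p_3-3p_2+3p_1-j,\qquad 3L_j:=T_j+\tfrac32\gamma H_j-\tfrac12\gamma^3 .
\]
If $V$ is complete $j$-partite with parts of measure $1+\xi_i$, then $H_j=\sum\xi_i^2$ and $T_j=\sum\xi_i^3$. In particular, parts $1,\dots,1,\beta$ give $H_j=\gamma^2$ and $L_j=0$. In general
\begin{equation}\label{eq:E}
 \cE=H_j+T_j=3L_j+\tfrac12\gamma^3+(1-\tfrac32\gamma)H_j .
\end{equation}
Up to an additive constant, $L_j$ equals $\frac13p_3-\frac\nu2p_2+\beta p_1$. On graphs of a fixed measure $n$, it equals $t(V)-(n-\nu)e(V)$ up to an additive constant.

\begin{lemma}\label{lem:base}
Every weighted graph satisfies $T_j\ge-(H_j)_+^{3/2}$. Moreover, for $h>0$ and real $\zeta$,
\begin{equation}\label{eq:taylor}
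 (h^2+\zeta)_+^{3/2}\le h^3+\tfrac32h\zeta+\zeta^2/h .
\end{equation}
Consequently $3L_j\ge-(H_j-\gamma^2)^2/\gamma$ when $\gamma>0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known} for edges and triangles, there are $x_1,\dots,x_q\ge0$ with $\sum x_i=p_1$, $\sum x_i^2=p_2$ and $\sum x_i^3\le p_3$. After adding zeros we may assume $d:=q-j\ge0$. Put $u_i=(1-x_i)_+^2\in[0,1]$. Then $\sum u_i\le d+(H_j)_+$ and $T_j\ge d-\sum u_i^{3/2}$. By convexity, $\sum u_i^{3/2}$ is largest when all but one of the $u_i$ lie in $\{0,1\}$. Hence it is at most $d+(H_j)_+^{3/2}$, which proves the first claim.

For~\eqref{eq:taylor} we may take $h=1$. The right side is positive. If $1+\zeta=u^2$ with $u\ge0$, then $u^3-1-\frac32\zeta=(u-1)^2(u+\frac12)\le\zeta^2$. The last claim is the case $h=\gamma$.
\end{proof}

For $A\subseteq V$ with $|A|=1+\xi$, define
\[
 \sigma(A):=\xi(\xi+\gamma)+m(A)-e(A),\qquad \sigma_*:=\min_A\sigma(A).
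\]
Since $e(A)\le|A|^2/2$, we have
\begin{equation}\label{eq:large}
 \sigma(A)\ge1\qquad\text{whenever }|A|\ge4 .
\end{equation}
The counting identities of Section~\ref{sec:critical} give
\begin{equation}\label{eq:mean}
 \int\sigma(\Nb(v))\,dv=p_3-\nu p_2+\beta p_1=3L_j+(1-\tfrac\gamma2)(H_j-\gamma^2)+\gamma(n-j+\gamma).
\end{equation}

From now until the end of the proof of Proposition~\ref{prop:triangle}, we assume $0<\rho\le c_0\gamma$, where $c_0$ is a sufficiently small absolute constant. Call $V$ \emph{$j$-tight} if
\[
 |H_j-\gamma^2|\le2\gamma\rho\qquad\text{and}\qquad L_j\le\gamma\rho^2 .
\]

\begin{lemma}\label{lem:variation}
Let $V$ be $j$-tight with $j\ge2$. Then:
\begin{enumerate}
\item[\rm(a)] $\cE\le2\gamma^2$;
\item[\rm(b)] $\sigma(A)\ge-O\bigl(\rho(\gamma+||A|-1|)\bigr)$ for every $A$, and $\sigma_*\ge-O(\rho)$;
\item[\rm(c)] $\int\sigma(\Nb(v))\,dv=O(\sqrt j\,\gamma\rho)$ and $n=j-\gamma+O(\sqrt j\,\rho)$.
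\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:E}.

For (b), let $|A|=1+\xi$. Add a new step of measure $\theta$, joined exactly to $V\setminus A$. This increases $H_j$ by $2\theta\xi+\theta^2$, and it increases $L_j$ by
\[
 \theta\sigma(A)+\theta^2(\xi+\tfrac\gamma2)+\tfrac13\theta^3 .
\]
Take $\theta=\gamma\rho/(\gamma+|\xi|)$. The new value of $H_j$ is $\gamma^2+O(\gamma\rho)$, so Lemma~\ref{lem:base} gives $\theta\sigma(A)\ge-O(\gamma\rho^2)$. This is the first bound. The second follows using~\eqref{eq:large}.

For (c), Cauchy--Schwarz and (a) give $|p_2-p_1|\le\gamma\sqrt{2n}$. Since $H_j=(p_2-p_1)+j-n\ge0$, it follows that $p_1,p_2,p_3=O(j)$. Also
\[
 p_3-\tfrac\nu2p_2=\cE+(p_2-p_1)+\tfrac\gamma2p_2=O(\gamma j).
\]
Multiply the measure by $1+\theta$, where $\theta=\pm\rho/\sqrt j$. Then $H_j$ changes by $2\theta(p_2-p_1)+\theta^2p_2=O(\gamma\rho)$, and $L_j$ changes by
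\[
 \theta(p_3-\nu p_2+\beta p_1)+\theta^2(p_3-\tfrac\nu2p_2)+\tfrac13\theta^3p_3
 =\theta\int\sigma(\Nb(v))\,dv+O(\gamma\rho^2).
\]
Lemma~\ref{lem:base}, applied for both signs of $\theta$, gives the first estimate. It also gives $L_j=O(\gamma\rho^2)$, so the second estimate follows from~\eqref{eq:mean}.
\end{proof}

We now set up the symmetrisation. Put $\lambda:=n-\nu$. Counting edges shows that $\sigma(V\setminus B)-e(B)+\lambda|B|$ does not depend on $B$. We may therefore define
\begin{align*}
 \psi(B)&:=\sigma(V\setminus B)-\sigma_*=e(B)-\lambda|B|+\psi(\emptyset)\ \ge0,\\
 \Lambda(B)&:=t(B)-\lambda e(B)+\psi(\emptyset)|B| .
\end{align*}
For $A$ disjoint from $B$, and for $Y\subseteq B$,
\begin{equation}\label{eq:psi}
 \psi(B\cup A)=\psi(B)+\int_A(d_B-\lambda)+e(A),\qquad
 \psi(B\setminus Y)=\psi(B)+\int_Y(\lambda-d_B)+e(Y).
\end{equation}

\begin{lemma}\label{lem:telescope}
Let $A$ and $B$ be disjoint, and put $\Gamma:=\Lambda(A\cup B)-\Lambda(B)$. Then $\Gamma\ge0$ and
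\[
 \int_A\psi(B_v)\,dv+\int_{E(A)}|d_B(u,v)-\lambda|+t(A)=O(\Gamma).
\]
\end{lemma}

\begin{proof}
Let $A^\theta$ consist of a $\theta$-fraction of the intersection of $A$ with each step. By~\eqref{eq:psi},
\begin{equation}\label{eq:quadratic}
 \int_A\psi\bigl((B\cup A^\theta)\cap N(v)\bigr)\,dv
 =\int_A\psi(B_v)\,dv+2\theta\int_{E(A)}(d_B(u,v)-\lambda)+3\theta^2t(A).
\end{equation}
This quadratic in $\theta$ is nonnegative on $[0,1]$, and its integral over $[0,1]$ is $\Gamma$. All norms on quadratic polynomials are equivalent, so each of its coefficients is $O(\Gamma)$.

It remains to bound the negative part of $d_B(u,v)-\lambda$. For $v\in A$, let $Y=\{u\in A\cap N(v):d_B(u,v)<\lambda\}$. The inequality $\psi(B_v\cup Y)\ge0$ gives
\[
 \int_Y(\lambda-d_B(u,v))\,du\le\psi(B_v)+e(A\cap N(v)).
\]
The integral of the right side over $v\in A$ is $O(\Gamma)$.
\end{proof}

Suppose now that $B=V\setminus A$, and put $\xi=|A|-1$ and $h=\gamma+\xi$. Let $V^A$ be obtained from $V$ by making $A$ independent and completely joined to $B$. The graphs $V$ and $V^A$ have the same measure, and the $p_i$ are additive under joins. Hence
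\begin{gather}
 L_j(V)-L_j(V^A)=\Gamma-|A|\psi(B),\qquad L_j(V^A)=L_{j-1}(B)+\tfrac13\xi^3+\tfrac\gamma2\xi^2,\label{eq:sym}\\
 H_{j-1}(B)=H_j(V)-\xi^2-2\bigl(m(A)-e(A)\bigr)=h^2+H_j(V)-\gamma^2-2\sigma(A).\label{eq:symH}
\end{gather}
Since $\xi^3+\frac32\gamma\xi^2-\frac12\gamma^3=h^3-\frac32\gamma h^2$, the identities~\eqref{eq:sym} give
\begin{equation}\label{eq:symL}
 3L_j(V)=T_{j-1}(B)+h^3+\tfrac32\gamma\bigl(H_{j-1}(B)-h^2\bigr)+3\bigl(\Gamma-|A|\psi(B)\bigr).
\end{equation}

\section{The exceptional block}\label{sec:block}

The block of an extremal template has $|X|=\nu$ and $\sigma(X)=0$. Let $D$ be a sufficiently large absolute constant, and call $X$ a \emph{block} if
\[
 \bigl||X|-\nu\bigr|+|\sigma(X)|\le D\rho .
\]
In the next lemma the implied constants and $c_1$ do not depend on $D$. The constant $c_0$ is small in terms of $D$.

\begin{lemma}\label{lem:peel}
There is an absolute constant $c_1>0$ with the following property. If $V$ is $j$-tight with $j\ge2$ and has no block, then some set $A$ of measure $1+\xi$ satisfies $\xi^2+2\omega(A)\le\gamma\rho$ and
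\[
 L_j(V)-L_{j-1}(V\setminus A)\ge c_1D\rho\,\omega(A)+\tfrac14\gamma\xi^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: excluding small minimisers.}
Put $\gamma':=\gamma-R\rho$, where $R$ is a large absolute constant. A prime marks quantities defined with $\gamma'$ in place of $\gamma$. Thus
\begin{equation}\label{eq:tilt}
 \sigma'(A)=\sigma(A)+R\rho(1-|A|),\qquad L'_j=L_j-\tfrac12R\rho H_j+\tfrac16(\gamma^3-\gamma'^3).
\end{equation}
By Lemma~\ref{lem:variation}(c), $\int(1-f)=j-n-H_j=\gamma-\gamma^2+O(\sqrt j\,\rho)$. As $j\ge2$, the mean of $1-f$ is at most $\gamma/2+O(\rho)$. Averaging $\sigma'$ over the sets $\Nb(v)$ gives $\sigma'_*\le\frac23R\gamma\rho$ when $R$ is large.

On the other hand, Lemma~\ref{lem:variation}(b) shows that $\sigma'(A)\ge\frac34(R-O(1))\gamma\rho$ whenever $|A|\le1-\frac34\gamma$. Fix $R$ so large that this exceeds $\frac23R\gamma\rho$. By this and~\eqref{eq:large}, a minimiser $A_0$ of $\sigma'$ satisfies
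\[
 1-\tfrac34\gamma<|A_0|<4 .
\]
Note also that $L'_j(V)=O(\gamma\rho^2)$. For the rest of the proof, $\lambda$, $\psi$ and $\Lambda$ are defined with $\gamma'$.

\step{Step 2: the choice of $A$.}
Among the sets $A\supseteq A_0$ with $|A|\le5$, choose one that minimises
\[
 \Lambda(B)+12\psi(B),\qquad\text{where }B=V\setminus A .
\]
Put $\Gamma=\Lambda(V)-\Lambda(B)$, $\xi=|A|-1$ and $h=\gamma'+\xi$. We have $\psi(V\setminus A_0)=0$, and $\Lambda$ is monotone by Lemma~\ref{lem:telescope}. Comparison with $A_0$ therefore gives
\begin{equation}\label{eq:psismall}
 12\psi(B)\le\Gamma .
\end{equation}
Since $\xi\ge|A_0|-1>-\frac34\gamma$, we have $h\ge\gamma/5$ and $\gamma+||A_0|-1|=O(h)$. Thus $\sigma'_*=O(\rho h)$, by Step~1 and Lemma~\ref{lem:variation}(b). It follows that
\[
 \zeta:=H_j(V)-\gamma'^2-2\sigma'_*=O(\rho h).
\]
By~\eqref{eq:symH}, $H_{j-1}(B)=h^2+\zeta-2\psi(B)$. Lemma~\ref{lem:base} now gives $T_{j-1}(B)\ge-h^3-\frac32h\zeta-\zeta^2/h$. Substituting in~\eqref{eq:symL} and using~\eqref{eq:psismall}, we obtain
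\[
 3L'_j(V)\ge-\tfrac32\xi\zeta-\zeta^2/h+3\bigl(\Gamma-(|A|+\gamma')\psi(B)\bigr)
 \ge-\tfrac32\xi\zeta-\zeta^2/h+\tfrac32\Gamma .
\]
Hence
\begin{equation}\label{eq:Gamma}
 \Gamma=O\bigl(\rho h(\rho+|\xi|)\bigr).
\end{equation}
In particular $\sigma'(A)=\sigma'_*+\psi(B)=O(\rho)$, so $|A|<4$ by~\eqref{eq:large}.

\step{Step 3: wrong pairs are expensive.}
Every set $Y\subseteq V$ satisfies
\begin{equation}\label{eq:gap}
 \psi(Y)+\bigl||Y|-\lambda\bigr|\ge D\rho/2 .
\end{equation}
Otherwise $V\setminus Y$ would be a block, because $\sigma'_*=O(\rho)$ and $\gamma-\gamma'=O(\rho)$.

Let $v\in B$. Since $|A|<5$, we may move a small part of the step of $v$ from $B$ into $A$. Minimality gives $\psi(B_v)+12(d_B(v)-\lambda)\le0$. Together with~\eqref{eq:gap} for $Y=B_v$, this yields
\[
 \lambda-d_B(v)\ge D\rho/26 .
\]
For $u\in A$, the second identity in~\eqref{eq:psi} therefore gives $\psi(B_u)\ge D\rho\,|B\setminus B_u|/26$. Integrating over $u$ and applying Lemma~\ref{lem:telescope}, we get $D\rho\,m(A)=O(\Gamma)$.

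Next let $A_1=\{u\in A:|B\setminus B_u|\le1\}$. Then $|A\setminus A_1|\le m(A)$, and so $e(A)\le e(A_1)+4m(A)$. For $u\in A_1$, the set $V\setminus B_u$ was a competitor in the choice of $A$. Thus $\Lambda(B_u)\ge\Lambda(B)-12\psi(B_u)$, and by monotonicity
\[
 \Lambda\bigl(B_u\cup(A_1\cap N(u))\bigr)-\Lambda(B_u)\le\Gamma+12\psi(B_u).
\]
Apply Lemma~\ref{lem:telescope} to the sets $A_1\cap N(u)$ and $B_u$, and integrate over $u\in A_1$. This gives $\int_{E(A_1)}\psi(B_u\cap B_v)=O(\Gamma)$. The same lemma, applied to $A$ and $B$, gives $\int_{E(A_1)}|d_B(u,v)-\lambda|=O(\Gamma)$. By~\eqref{eq:gap} with $Y=B_u\cap B_v$, we conclude that $D\rho\,e(A_1)=O(\Gamma)$. Altogether,
\begin{equation}\label{eq:pay}
 D\rho\,\omega(A)=O(\Gamma).
\end{equation}

\step{Step 4: conclusion.}
We have $\sigma'(A)=\xi h+m(A)-e(A)$. By~\eqref{eq:psismall}, \eqref{eq:Gamma} and~\eqref{eq:pay},
\[
 |\xi|h\le|\sigma'_*|+\psi(B)+\omega(A)=O(\rho h)+O\bigl(h(\rho+|\xi|)/D\bigr).
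\]
As $D$ is large, $\xi=O(\rho)$. Hence $\Gamma=O(\gamma\rho^2)$ and $\omega(A)=O(\gamma\rho/D)$, which gives $\xi^2+2\omega(A)\le\gamma\rho$.

Finally, $|H_j(V)-H_j(V^A)|\le2\omega(A)$. So~\eqref{eq:sym}, \eqref{eq:tilt}, \eqref{eq:psismall} and~\eqref{eq:pay} give
\[
 L_j(V)-L_j(V^A)\ge\tfrac12\Gamma-R\rho\,\omega(A)\ge c_1D\rho\,\omega(A).
\]
Since $\xi>-\frac34\gamma$, the second identity in~\eqref{eq:sym} gives $L_j(V^A)\ge L_{j-1}(B)+\frac14\gamma\xi^2$.
\end{proof}

\begin{proposition}\label{prop:block}
Let $k\ge2$, and suppose that $|H_{k+1}(V)-\gamma^2|\le\gamma\rho$ and $L_{k+1}(V)\le\gamma\rho^2$. Then some $X\subseteq V$ has $|X|=\nu+O(\rho)$ and $\sigma(X)=O(\rho)$.
\end{proposition}

\begin{proof}
Start with $j=k+1$. While the current graph has no block, delete the set given by Lemma~\ref{lem:peel} and decrease $j$ by one. We show by induction that the graph stays $j$-tight, and that the deleted sets satisfy
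\begin{equation}\label{eq:total}
 \sum_i\bigl(\xi_i^2+2\omega(A_i)\bigr)\le\gamma\rho .
\end{equation}
Here $\omega(A_i)$ is computed in the graph from which $A_i$ is deleted.

After one more deletion, \eqref{eq:symH} and Lemma~\ref{lem:peel} give $|H_j-\gamma^2|\le3\gamma\rho$. Hence $L_j\ge-3\gamma\rho^2$ by Lemma~\ref{lem:base}. Summing the decreases of $L$ over all deletions so far,
\[
 \sum_i\bigl(c_1D\rho\,\omega(A_i)+\tfrac14\gamma\xi_i^2\bigr)\le4\gamma\rho^2 .
\]
This implies~\eqref{eq:total}, because $D$ is large and $c_0$ is small. By~\eqref{eq:symH} we then have $|H_j-\gamma^2|\le2\gamma\rho$. As $L$ has not increased, the graph is still tight.

The process stops at $j=2$ at the latest. Indeed, a $2$-tight graph $X$ has $|X|=\nu+O(\rho)$ by Lemma~\ref{lem:variation}(c). The equation $H_2=(|X|-1)^2+1-2e(X)$ then gives $e(X)=\beta+O(\rho)$, so $X$ is a block of itself. Restoring the deleted sets increases $\sigma$ of the block found by at most $\sum\omega(A_i)\le\gamma\rho$.
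\end{proof}

\section{Clique profiles}\label{sec:main}

We first treat edges and triangles. The argument has four steps: a rough partition, its cleaning, an improved bound on the wrong pairs, and a second-order expansion. Templates are rescaled so that $a=1$.

\begin{proposition}\label{prop:triangle}
Let $k\ge2$ and $|V|=k+\beta$. Suppose that $|H_{k+1}-\gamma^2|\le\gamma\rho$ and $L_{k+1}\le\gamma\rho^2$. Then there is a template $U$, with $k-1$ independent parts of measure $1$ and a block of measure $\nu$, such that
\[
 \|V-U\|_1=O(\sqrt k\,\rho)\qquad\text{and}\qquad\tau(U)=O(\gamma\rho^2).
\]
Inside its block, $U$ agrees with $V$ on the pairs within some subset and is zero on all other pairs.
\end{proposition}

\begin{proof}
Here $\lambda=k-1$. By Lemma~\ref{lem:variation}, $\sigma_*=O(\rho)$.

\step{Step 1: a rough partition.}
Take $X$ from Proposition~\ref{prop:block} and put $Q=V\setminus X$, so that $\psi(Q)=O(\rho)$. Apply~\eqref{eq:symH} and~\eqref{eq:symL} with $A=X$, for which $h=1+O(\rho)$. They give $H_k(Q)=1+O(\rho)$ and $T_k(Q)+1+3\Gamma=O(\rho)$. Hence
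\[
 \cE(Q)+3\Gamma=O(\rho),
\]
and both terms are nonnegative. By Lemma~\ref{lem:telescope}, $t(X)=O(\rho)$ and $\int_X\psi(Q_v)\,dv=O(\rho)$.

For $u\in Q$ we have $\lambda-d_Q(u)=|\Nb(u)\cap Q|+O(\rho)$. This is at least $-O(\rho)$ everywhere, and at least $\frac13$ outside a set of measure $4\cE(Q)$. So~\eqref{eq:psi} gives $\psi(Q_v)\ge\frac13|Q\setminus Q_v|-O(\rho)$, and therefore $m(X)=O(\rho)$.

Apply Lemma~\ref{lem:partition} to $Q$, and put $\xi_i=|A_i|-1$. Then $H_k(Q)=\sum\xi_i^2+k-q+O(\rho)=k-q+O(\rho)$, so $q=k-1$. We have found a partition $V=A_1\cup\dots\cup A_{k-1}\cup X\cup J$ with
\begin{equation}\label{eq:rough}
 \sum_i\bigl(\omega(A_i)+\xi_i^2\bigr)+\int_J(1+f)+t(X)+\bigl||X|-\nu\bigr|=O(\rho).
\end{equation}

\step{Step 2: cleaning.}
Denote the sets just found by $A_i^0,X^0,J^0$, and put $\eps=\frac1{20}$. Redefine
\begin{gather*}
 A_i:=\{v:|\Nb(v)\triangle A_i^0|\le\eps\},\qquad Q:=\textstyle\bigcup_iA_i,\\
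 X:=\{v\notin Q:|\Nb(v)\setminus X^0|\le\eps\},\qquad J:=V\setminus(Q\cup X).
\end{gather*}
The sets $A_i$ are disjoint. A vertex leaving $A_i^0$ has $|\Nb(v)\triangle A_i^0|>\eps$, and a vertex leaving $X^0$ has $|\Nb(v)\setminus X^0|>\eps$. By~\eqref{eq:rough}, the integral of $1+f$ over these vertices and $J^0$ is $O(\rho)$. Hence~\eqref{eq:rough} also holds for the new partition, with $\xi_i$ redefined accordingly. In particular $\sum\xi_i=O(\rho)$.

Put $\ell_i(v)=|\Nb(v)\cap A_i|$ for $v\notin A_i$, put $\ell_i=0$ on $A_i$, and let $\ell=\sum_i\ell_i$. The new partition satisfies
\begin{equation}\label{eq:pointwise}
\begin{aligned}
 |\Nb(v)\triangle A_i|&\le2\eps\quad(v\in A_i), &\qquad \ell(v)&\le2\eps\quad(v\in X),\\
 |\Nb(v)\triangle A_i|&\ge\eps/2\quad(v\notin Q), & \ell(v)&\ge\eps/2\quad(v\in J).
\end{aligned}
\end{equation}

\step{Step 3: gaining a factor $\gamma$.}
We claim that
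\begin{equation}\label{eq:fine}
 \sum_i\bigl(\omega(A_i)+\xi_i^2\bigr)+\int_J(1+f)=O(\gamma\rho).
\end{equation}
By~\eqref{eq:rough} we may assume $\gamma\le\eps/10$. Fix $i$, and put $x=|A_i|$ and $B=V\setminus A_i$. For $u\in B$ we have $\lambda-d_B(u)=x-\nu+f(u)-\ell_i(u)$. Every edge $uv$ in $A_i$ has $d_B(u,v)-\lambda\ge\nu-x-4\eps$. Also $\psi(B)+\sigma_*=\xi_i(\xi_i+\gamma)+\int\ell_i-e(A_i)$. Substituting these facts and~\eqref{eq:psi} into~\eqref{eq:quadratic} at $\theta=1$ gives
\[
 \int_{A_i}\sigma(\Nb(v))\,dv\ge x\xi_i(\xi_i+\gamma)+\int\ell_i\,(2x-\nu+f-\ell_i)+(2\nu-3x-8\eps)\,e(A_i).
\]
Put $\eta=\eps^2/100$. Since $\xi_i=O(\sqrt\rho)$, the right side is at least
\[
 \gamma\xi_i+\tfrac12\bigl(\xi_i^2+e(A_i)\bigr)+\int\ell_i\,(f-\ell_i-\eta).
\]
We sum over $i$. By~\eqref{eq:mean} and $n=k+\beta$, the integral of $\sigma(\Nb(v))$ over all of $V$ is $O(\gamma\rho)$. By Lemma~\ref{lem:variation}(a),(b) and Cauchy--Schwarz, the integral of its negative part over $V\setminus Q$ is also $O(\gamma\rho)$. Since $\sum\xi_i=O(\rho)$, we obtain
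\begin{equation}\label{eq:sum}
 \tfrac12\sum_i\bigl(\xi_i^2+e(A_i)\bigr)
 +\int\Bigl(\sum_i\ell_i(f-\ell_i-\eta)+\mathbf 1_{v\notin Q}\,\sigma(\Nb(v))_+\Bigr)dv\le O(\gamma\rho).
\end{equation}

We check that the integrand is at least $\eta\,\ell(v)$. This is clear if $f(v)-\ell_i(v)\ge2\eta$ for all $i$, which is the case for $v\in Q$. Otherwise $v\notin Q$ and $|\Nb(v)\setminus A_i|<2\eta$ for some $i$. Then $f(v)\le1-0.4\eps$ by~\eqref{eq:pointwise}, and
\[
 \sigma(\Nb(v))\ge(1-f(v))(\beta-f(v))-e(A_i)-2\eta\ge12\eta-O(\rho)-2\eta\ge9\eta .
\]
As $\ell(v)\le f(v)\le1$, the integrand is at least $8\eta\ge\eta\,\ell(v)$ in this case too.

Thus~\eqref{eq:sum} bounds $\sum(\xi_i^2+e(A_i))$ and $\int\ell=\sum m(A_i)$ by $O(\gamma\rho)$. On $J$ we have $1+f\le\ell+4=O(\ell)$. This proves~\eqref{eq:fine}.

\step{Step 4: the second-order expansion.}
For a weighted graph $B$, write
\[
 \frac{1+|B|w+e(B)w^2+t(B)w^3}{(1+w)^{k-1}}=1+(|B|-\lambda)w+\psi_0(B)w^2+\Lambda_0(B)w^3+\cdots .
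\]
Then $\psi_0(B)=e(B)-\lambda|B|+\binom k2$ and $\Lambda_0(B)=t(B)-\lambda e(B)+\binom k2|B|-\binom{k+1}3$. Comparing constants on the complete multipartite graph with parts $1,\dots,1,\beta$ shows that $\Lambda_0(V)=L_{k+1}(V)$ and
\[
 \psi_0(B)=\sigma(V\setminus B)-\tfrac12\bigl(H_{k+1}(V)-\gamma^2\bigr)=\psi(B)+O(\rho)\qquad(B\subseteq V).
\]
In particular $\psi_0(B)\ge-O(\rho)$ and $\binom k2=\psi(\emptyset)+O(\rho)$. The monotonicity of $\Lambda$ and~\eqref{eq:fine} therefore give
\begin{equation}\label{eq:upper}
 \Lambda_0(V\setminus J)\le\Lambda_0(V)+O(\rho|J|)\le O(\gamma\rho^2).
\end{equation}

Let $U_0$ be the join of the graph induced on $X$ with independent sets $A_1,\dots,A_{k-1}$. Put $\Sigma=\sum\xi_i^2$, and let $e_1,e_2,e_3$ be the elementary symmetric functions of the $\xi_i$. Expanding $\prod_i(1+\xi_i\frac w{1+w})$ gives
\[
 \Lambda_0(U_0)=t(X)+e_1\bigl(1-|X|+e(X)\bigr)+e_2(|X|-2)+e_3 .
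\]
By~\eqref{eq:fine}, $H_2(X)=H_{k+1}(U_0)-\Sigma=\gamma^2+O(\gamma\rho)$. Since $|X|-2=-\gamma+O(\rho)$, it follows that
\begin{equation}\label{eq:eX}
 2\bigl(1-|X|+e(X)\bigr)=(|X|-2)^2-H_2(X)=O(\gamma\rho).
\end{equation}
Moreover $e_1=O(\rho)$, $2e_2=e_1^2-\Sigma$ and $6e_3=e_1^3-3e_1\Sigma+2\sum\xi_i^3$. Also $|\xi_i|=O(\sqrt{\gamma\rho})\le\gamma/10$. Hence
\begin{equation}\label{eq:join}
 \Lambda_0(U_0)\ge t(X)+\tfrac14\gamma\Sigma-O(\gamma\rho^2).
\end{equation}

We pass from $U_0$ to $V\setminus J$ by first deleting the missing edges and then adding the edges inside the $A_i$. A deleted edge destroys at most the triangles through it in $U_0$. For an added edge we count only the triangles whose third vertex lies outside its part. For $v\in A_i$ put $Y_v=\Nb(v)\setminus(A_i\cup J)$. Per unit measure, the contributions to $\Lambda_0$ are at least
\[
\begin{array}{ll}
 \gamma+\xi_i+\xi_l-O(\rho)\ge\gamma/2 &\text{for a missing edge between $A_i$ and $A_l$},\\[2pt]
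 1-d_X(z)+\xi_i-O(\rho) &\text{for a missing edge between $A_i$ and $z\in X$},\\[2pt]
 \beta-|Y_u\cup Y_v|-\xi_i-O(\rho) &\text{for an edge $uv$ inside $A_i$}.
\end{array}
\]
By~\eqref{eq:fine}, the terms $O(\rho)$ contribute $O(\gamma\rho^2)$ in total, and
\[
 \sum_i|\xi_i|\,\omega(A_i)\le\sqrt\Sigma\cdot O(\gamma\rho)\le\tfrac18\gamma\Sigma+O(\gamma\rho^2).
\]
Let $M$ be the measure of the missing edges between distinct sets $A_i$, and put $I:=\sum_i\int_{E(A_i)}(\beta-|Y_u\cup Y_v|)$. From~\eqref{eq:upper} and~\eqref{eq:join} we obtain
\begin{equation}\label{eq:expansion}
 t(X)+\tfrac18\gamma\Sigma+\tfrac12\gamma M+\int_X\ell\,(1-d_X)+I\le O(\gamma\rho^2).
\end{equation}
It remains to bound the last two terms on the left from below.

Choose $i$ with $\xi_i$ least. Let $e_1',e_2'$ be the elementary symmetric functions of the other $\xi_l$. Then $-O(\rho)\le e_1'\le O(\sqrt\rho)$ and $e_2'\le e_1'^2/2=O(\rho)$. For every $Y\subseteq X$ we have $|Y|\le2+O(\rho)$, and so
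\[
 -O(\rho)\le\psi_0\bigl((Q\setminus A_i)\cup Y\bigr)\le e(Y)-|Y|+1+e_1'(|Y|-2)+e_2'+\sum_le(A_l)\le e(Y)-|Y|+1+O(\rho).
\]
Take $Y=X\cap N(z)$. For a suitable absolute constant $C_1>0$, the function
\[
 \chi(z):=1-d_X(z)+e(X\cap N(z))+C_1\rho
\]
is therefore nonnegative on $X$. Since $\ell\le2\eps$ on $X$,
\begin{equation}\label{eq:missing}
 \int_X\ell\,(1-d_X)\ge\int_X\ell\chi-6\eps\,t(X)-O(\gamma\rho^2).
\end{equation}

We claim that
\begin{equation}\label{eq:inside}
 I\ge-\tfrac12\gamma M-\int_X\ell\chi-O(\gamma\rho^2).
\end{equation}
If $\beta\ge\frac12$, then $I\ge0$, because $|Y_v|\le2\eps$. Suppose that $\beta<\frac12$. Given $Y\subseteq X$, let $Y'=\{z\in Y:\chi(z)\le\frac18\}$. We have $d_X\ge\frac78$ on $Y'$ and $|X|\le\frac32+O(\rho)$. So the ends of every edge in $Y'$ have common neighbourhood of measure at least $\frac15$ in $X$. Thus $e(Y')\le15t(X)=O(\rho)$. Since $e(X)=\beta+O(\rho)$ by~\eqref{eq:eX},
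\[
 |Y'|\le\int_{Y'}(\chi+d_X)\le\int_{Y'}\chi+e(X)+e(Y')\le\int_{Y'}\chi+\beta+O(\rho).
\]
Consequently $|Y|\le\beta+8\int_Y\chi+O(\rho)$. Applying this to $Y=(Y_u\cup Y_v)\cap X$ gives
\[
 |Y_u\cup Y_v|\le\beta+\kappa(u)+\kappa(v)+O(\rho),\qquad\text{where }\kappa(v):=|Y_v\cap Q|+8\int_{Y_v\cap X}\chi .
\]
Each vertex of $A_i$ has degree at most $2\eps$ inside $A_i$, and $\int_Q\kappa=2M+8\int_X\ell\chi$. Hence $I\ge-4\eps M-16\eps\int_X\ell\chi-O(\gamma\rho^2)$. This proves~\eqref{eq:inside}, as $\gamma>\frac12$ and $\eps=\frac1{20}$.

Combining~\eqref{eq:expansion}, \eqref{eq:missing} and~\eqref{eq:inside}, we conclude that
\[
 t(X)=O(\gamma\rho^2)\qquad\text{and}\qquad\Sigma=O(\rho^2).
\]
Finally, trim each $A_i$ to measure at most $1$ and $X$ to measure at most $\nu$. Use the trimmed vertices and $J$ to fill the parts to exactly these measures. Vertices newly placed in the block receive no edges inside it. The set $S$ of moved vertices has measure $O(\rho+\sum|\xi_i|)=O(\sqrt k\,\rho)$. Since $f\le3$ outside $J$, the resulting template $U$ satisfies
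\[
 \|V-U\|_1=O\Bigl(\sum_i\omega(A_i)+\int_S(1+f)\Bigr)=O(\sqrt k\,\rho),
\]
and $\tau(U)\le t(X)$.
\end{proof}

From here on, implied constants may depend on $s$ and $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove~\eqref{eq:precise}. Indeed, it implies $\gamma\|W-U\|_1^2=O(\delta)$, and also $\|W-U\|_1^3=O(\delta)$ because $\min\{\sqrt{\delta/\gamma},\gamma\}\le\delta^{1/3}$. Letting $\delta$ decrease to $g_r(W)-\Phi_{s,r}(g_s(W))$ then gives~\eqref{eq:remainder}.

Write $g_j=g_j(W)$, $\Phi=\Phi_{s,r}$, $y=g_s$ and $x=P_2(k,a,b)$. We first show that
\begin{equation}\label{eq:reduction}
 0\le x-g_2\le O(\delta)\qquad\text{and}\qquad g_3\le F_3(x)+O(\delta).
\end{equation}
At any non-critical point $u$ of the positive range, with parameters $k_1,a_1,b_1$, differentiation gives
\[
 \Phi'(u)=\frac{\binom{k_1-1}{r-2}}{\binom{k_1-1}{s-2}}\,a_1^{r-s},\qquad
 \frac{u\Phi'(u)}{\Phi(u)}=\frac{r(r-1)}{s(s-1)}\cdot\frac{(k_1+1)a_1-s(a_1-b_1)}{(k_1+1)a_1-r(a_1-b_1)} .
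\]
Since $k_1\ge r-1$ and $a_1\ge1/(k_1+1)$, the slope $\Phi'$ is bounded below by a positive constant. The second ratio is at least $\frac{r(r-1)}{s(s-1)}$. Hence $su\Phi'(u)-r\Phi(u)\ge\frac{s(r-s)}{r-1}u\Phi'(u)$ is also bounded below by a positive constant.

If $s=2$, then $g_2=x$. The bound on $g_3$ is the hypothesis when $r=3$. When $r>3$, Theorem~\ref{thm:known} gives $\Phi_{3,r}(g_3)\le g_r\le\Phi_{3,r}(F_3(x))+\delta$, and the bound follows from the lower bound on the slope of $\Phi_{3,r}$.

If $s\ge3$, then Theorem~\ref{thm:known} gives $g_2\le x$ and $g_3\le F_3(x)$. By Theorem~\ref{thm:BR}, there is $\theta\in(0,1]$ with
\[
 g_2=\theta^2F_s^{-1}(y\theta^{-s})\ge\theta^2x\qquad\text{and}\qquad g_r\ge\theta^r\Phi(y\theta^{-s}).
\]
By the preceding estimate, the derivative of $z\mapsto z^r\Phi(yz^{-s})$ is at most $-c'z^{r-1}$ almost everywhere on $[\theta,1]$, for some $c'=c'(s,r)>0$. Thus $1-\theta^2\le1-\theta^r=O(\delta)$. This proves~\eqref{eq:reduction}.

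If $\delta>a^2$, let $U$ be any complete multipartite template for $(k,a,b)$ with parts $a,\dots,a,b$. Then
\[
 \|W-U\|_1\le(1-2g_2)+(1-2x)=O(a+\delta)=O(\sqrt\delta),
\]
and we are done. So assume $\delta\le a^2$.

Divide the measure by $a$. The total measure becomes $k+\beta$, and
\[
 H_{k+1}-\gamma^2=\frac{2(x-g_2)}{a^2},\qquad L_{k+1}=\frac{g_3-F_3(x)}{a^3}+\frac{(k-1)(x-g_2)}{a^2}.
\]
By~\eqref{eq:reduction}, both $|H_{k+1}-\gamma^2|$ and $L_{k+1}$ are less than $\Delta:=C_2\delta/a^3$, for a suitable $C_2=C_2(s,r)$.

We may assume that $W$ is a weighted graph with these properties. Indeed, $W$ is a limit in cut norm of weighted graphs on the same space~\cite{Lov}, and the strict inequalities persist. The templates given by Propositions~\ref{prop:critical} and~\ref{prop:triangle} are constant on $O(k^2)$ product sets, apart from one square on which they copy the given graph. Copying $W$ on that square instead changes the distance and $\tau$ by $o(1)$, by the definition of the cut norm and the counting lemma.

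Suppose first that $\Delta\le c_0^2\gamma^3$. Apply Proposition~\ref{prop:triangle} with $\rho=\sqrt{\Delta/\gamma}\le c_0\gamma$. In the original measure it gives $\tau(U)=O(a^3\Delta)=O(\delta)$ and
\[
 \|W-U\|_1=O(a^2\sqrt k\,\rho)=O\bigl(\min\{\sqrt{\delta/\gamma},\gamma k^{-3/2}\}\bigr).
\]

Suppose next that $\Delta>c_0^2\gamma^3$, so that $\gamma k^{-3/2}=O(\sqrt{\delta/\gamma})$. By~\eqref{eq:E}, $\cE\le\gamma^2+4\Delta=O(k)$. Proposition~\ref{prop:critical} gives a complete multipartite template with $\tau(U)=0$ and
\[
 \|W-U\|_1=O(a^2\sqrt{k\cE})=O(\gamma k^{-3/2}+\sqrt\delta).
\]
This proves~\eqref{eq:precise} in all cases.
\end{proof}

\section{Stability}\label{sec:stability}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In this proof constants may also depend on $k$. Choose $a_0,b_0$ with $ka_0+b_0=1$ and $1-b_0/a_0=\gamma_0$. Let $W$ be complete multipartite, with $k-2$ parts of measure $a_0$ and three parts of measure
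\[
 x_i=\tfrac13(2a_0+b_0)-\tfrac23(a_0-b_0)\cos(\phi+2\pi i/3),\qquad i=0,1,2 .
\]
At $\phi=0$ these are $b_0,a_0,a_0$. Their first two elementary symmetric functions do not depend on $\phi$, and their product exceeds $a_0^2b_0$ by $\frac2{27}(a_0-b_0)^3(1-\cos3\phi)$. Hence
\[
 0\le g_j(W)-P_j(k,a_0,b_0)\le O(\gamma_0^3\phi^2)\qquad(j=s,r).
\]
As $\Phi_{s,r}$ is increasing, $g_r(W)\le\Phi_{s,r}(g_s(W))+O(\gamma_0^3\phi^2)$.

Along the branch, $dP_s/da=-k(a-b)\binom{k-1}{s-2}a^{s-2}$. So for small $\phi$, the parameters of $g_s(W)$ are $k,a,b,\gamma$ with $0\le a_0-a\le O(\gamma_0^2\phi^2)$ and $\gamma_0/2\le\gamma\le\gamma_0$. Each $x_i$ differs from $a$ by at least a constant multiple of $\gamma\phi$.

In a template $U$, a set of measure $(k-1)a$ has degree exactly $1-a$. A subset of it of measure at least $(k-1)a-(k-2)a_0\ge a/2$ lies in the three special parts of $W$, where the degrees in $W$ are $1-x_i$. Comparing degrees gives $\|W-U\|_1\ge c\gamma\phi$.
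\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Placing a graphon on a set of measure $u$ shows that $\rem(u^3\delta)\ge u^2\rem(\delta)$ for $0<u\le1$. Thus multiplying $\delta$ by a constant changes $\rem(\delta)$ by at most a constant factor. The Ruzsa--Szemer\'edi lower bound gives $\delta^{1/3}=O(\rem(\delta))$.

If $\gamma=0$, the proof of Theorem~\ref{thm:main} produces a balanced complete multipartite graphon within distance $O(\sqrt\delta)$ of $W$, and this graphon lies in $\cR$.

For the general upper bound, take the template in~\eqref{eq:precise} and make its block triangle-free. By~\eqref{eq:reduction}, we obtain a template $U$ and a number $\eps=O(\rem(\delta))$ such that $\|W-U\|_1\le\eps$, and the edge mass $e$ of the block satisfies $|e-ab|\le\eps$. If $e\ge ab$, multiply $U$ on the block by $ab/e$. This gives a member of $\cR$ at cost $O(\eps)$.

If $e<ab$, put
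\[
 u=\min\{6\eps/\gamma,\sqrt\eps,b/k\},\qquad a'=a+u,\qquad b'=b-ku .
\]
Remove from the block a set of measure $(k-1)u$ whose degrees inside the block are lowest, and share it equally among the $A_i$. The result is a template for $(k,a',b')$, at distance $O(u)$ from $U$. The edge mass $e'$ of its block is at least $e-2(k-1)uab/(a+b)$, whereas $a'b'=ab-u(ka-b)-ku^2$. Since $(k-1)a\ge\frac13$,
\[
 e'-a'b'\ge-\eps+(k-1)ua\,\frac{a-b}{a+b}+ku^2\ge-\eps+\frac{u\gamma}6+u^2 .
\]
Hence $e'\ge a'b'$; when $u=b/k$ this holds because $b'=0$. Also $e'-a'b'\le ab-a'b'=O(u)$. Scaling the block down to edge mass $a'b'$ gives a member of $\cR$ at total cost $O(\eps+u)$. This proves the upper bound.

For the lower bound let $0<b<a$, and allow constants to depend on $y$. Fix $\eta>0$ with $\eta^2/2<ab<(a+b-\eta)^2/4$. Choose a graphon $Z$ with $g_3(Z)\le\delta$ whose distance from every triangle-free graphon is at least $\rem(\delta)/2$. Form a template $W$ for $(k,a,b)$ as follows. Its block $X$ is the disjoint union of a copy of $Z$ of measure $\eta$ and a balanced bipartite graphon of constant density.

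If that density is chosen to make the edge mass of $X$ equal to $ab$, then $0\le g_j(W)-P_j(k,a,b)\le O(\delta)$ for $j=s,r$. Lowering it by $O(\delta)$, we arrange that $g_s(W)=y$ and $g_r(W)\le\Phi_{s,r}(y)+O(\delta)$.

Let $U\in\cR$, and put $\eps=\|W-U\|_1$. We claim that $\rem(\delta)=O(\eps)$, and we may assume that $\eps$ is small. Then $g_s(U)$ is close to $y$, so $U$ has the same parameter $k$. In particular $g_{k+2}(U)=0$. Choose $v_i\in A_i$ independently at random, where the $A_i$ are the independent parts of $W$. By Markov's inequality and Fubini's theorem, with positive probability all of the following hold:
\begin{itemize}
\item $U(v_i,v_l)>0$ for all $i\ne l$;
\item the set $X_0$ of those $z\in X$ with $U(z,v_i)=0$ for some $i$ has measure $O(\eps)$;
\item $U$ is triangle-free on $X\setminus X_0$.
\end{itemize}
So $W$ restricted to $X$ is within $O(\eps)$ of a triangle-free graphon, and hence so is $Z$. This proves the claim. Replacing $\delta$ by a small constant multiple of itself, we conclude that $\rem(\delta)=O(\pi_y(\delta))$.
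\end{proof}

\end{document}
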